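\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\norm}[1]{\lVert{#1}\rVert_1}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sorted}[1]{{#1}^{\downarrow}}

\title{On Testing Label-Invariant Properties with Conditional Samples:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Fischer, Goldhirsh and Matsliah proved that a distribution over $[n]$ can be learned up to a permutation from $\poly(\log n,\epsilon^{-1},\log(\delta^{-1}))$ conditional samples, and hence that every label-invariant property can be tested at this cost. We give a short proof of their theorem. Our algorithm attaches a probability estimate to each of a few samples, turns every estimate into a rectangle, and lines the rectangles up by height. Its analysis needs no bucketing, no special treatment of light elements, and no simulation of a nearby distribution.

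The algorithm takes $O(\epsilon^{-4}\log^2 n\log(n/\delta))$ samples in two rounds, and conditions only on dyadic intervals.
\end{abstract}

\section{Introduction}

A property of distributions over $[n]=\{1,\ldots,n\}$ is \emph{label-invariant} if it is preserved by every permutation of the domain. Examples include being uniform, having small support and having high entropy. With ordinary samples, even the first of these takes about $\sqrt n$ samples to test. The \emph{conditional sampling} model, introduced in \cite{CFGM} and independently in \cite{CRS}, lets the algorithm name a set and receive a sample conditioned on that set. The main theorem of \cite{CFGM} says that in this model polylogarithmically many samples suffice for all label-invariant properties, because they suffice for learning the sorted list of probabilities.

The proofs known to us have two stages. The first provides samples together with their approximate probabilities, after setting aside problematic elements or replacing the input by a nearby distribution. The second groups the probabilities into geometric buckets, estimates the weight of every bucket, and converts the weights back into a distribution. Here each stage is replaced by a direct moment calculation, and the two calculations are joined by the triangle inequality.

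\subsection{Informal description of results}

We prove the learning theorem and the testing theorem of \cite[Section 6]{CFGM}, along with their two corollaries, for all values of the parameters (Section \ref{sec:main}). We keep the restriction to dyadic intervals, and reduce the number of samples from $\tilde O(\epsilon^{-8}\log^7 n\log^2(\delta^{-1}))$ to $O(\epsilon^{-4}\log^2 n\log(n/\delta))$. The only external tool beyond elementary probability is the bounded differences inequality, which serves to pass from an expectation to a high probability bound.

\subsubsection*{Estimating the probability of a sample}
Draw $X$ from $\mu$. Its probability is the product of the conditional probabilities along its path in the tree of dyadic intervals. We estimate each factor by a frequency in which $X$ itself counts as one more observation, and call the product $Y$. Both $Y/\mu(X)$ and its reciprocal have expectation at most slightly above $1$, which forces the ratio to be close to $1$ on average. No lower bound on the factors is needed.

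\subsubsection*{Learning without buckets}
Picture the sorted version of $\mu$ as a bar chart of area $1$. A sample of probability $y$ suggests that this chart consists of $1/y$ bars of height $y$, that is, of one rectangle of area $1$. Averaged over the sample, this suggestion gives the correct width of the chart at every height. We therefore draw $s$ samples, give the $j$th one a rectangle of height $Y_j$ and area $1/s$, and place the rectangles side by side from the tallest to the shortest. Cutting the resulting shape into unit columns gives the output.

\subsection{Related work}

\paragraph*{The original proof}
The idea of multiplying estimates along the dyadic tree is taken from \cite{CFGM}, and a related descent appears in \cite{CRS}. In \cite{CFGM} the estimates are stored, so as to define a ``persistent sampler'' for a single distribution near $\mu$. That distribution is then trimmed and bucketed, and the estimated bucket sizes are rounded and repaired.

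\paragraph*{Later proofs}
Adar, Fischer and Levi \cite{AFL} reduce learning up to a permutation, again through buckets, to $O(\epsilon^{-3}\log(n/\epsilon))$ samples with approximate probabilities. With their mass estimator this gives $\tilde O(\epsilon^{-7})\cdot\log n\log\log n$ conditional samples, and they also prove a lower bound of $\Omega(\epsilon^{-1}\log n)$. Their dependence on $n$ is better than ours, but their estimator is much more involved and conditions on general sets.

On the dyadic tree, Kumar, Meel and Pote \cite{KMP} bound the relative variance of a product of waiting times, after moving all conditional probabilities away from zero. Adar \cite{Adar} simplifies and sharpens the persistent sampler using the chain rule for relative entropy and Pinsker's inequality, at a cost of $O(\epsilon^{-2}\log^2n)$ samples per call. His is the closest work to our Section \ref{sec:sampler}, which has the same cost per call but keeps no state and samples from $\mu$ itself.

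The simplest earlier route that we know of combines \cite{Adar} with the reduction of \cite{AFL}, and takes $O(\epsilon^{-5}\log^2n\log(n/\epsilon))$ samples for constant $\delta$. Our proof dispenses with both the simulated distribution and the buckets of that route.

\paragraph*{Statistical ingredients}
Adding one to a count is Laplace's rule, and the binomial identity that we use for it is standard (see \cite{KOPS}). Counting elements by inverse probability weighting is classical, and was used for support size in \cite{CR}. Writing a monotone density as a mixture of uniform ones goes back to Khinchin. Lemma \ref{lem:round} is a form of the relation between sorted $\ell_1$ distance and Wasserstein distance, which Han, Jiao and Weissman \cite{HJW} use together with a randomized rounding. The relative earthmover bound of Valiant and Valiant \cite{VV,GR} is another way to turn approximate probabilities into closeness up to relabeling. Applying bounded differences to an $L_1$ error follows Devroye \cite{Dev}. What we contribute is the way these ingredients are combined, in particular the bucket-free estimator of Section \ref{sec:main} and its analysis.

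\section{Preliminaries}

\subsection{The conditional sampling model}

Throughout, $n\geq2$, $0<\epsilon,\delta<1$, and $\mu$ is an unknown distribution over $[n]$. On a query $A\subseteq[n]$, the oracle returns $i\in A$ with probability $\mu(i)/\mu(A)$, using fresh randomness. We will only query sets with $\mu(A)>0$.

Distances are variation distances, $d(\mu,\nu)=\frac12\sum_i|\mu(i)-\nu(i)|$, and $d(\mu,\PP)=\inf_{\nu\in\PP}d(\mu,\nu)$. A \emph{tester} for $\PP$ accepts every $\mu\in\PP$, and rejects every $\mu$ with $d(\mu,\PP)\geq\epsilon$, each with probability at least $1-\delta$. We write $\sorted\mu$ for the permutation of $\mu$ with $\sorted\mu(1)\geq\cdots\geq\sorted\mu(n)$.

Set $h=\lceil\log_2n\rceil$. For $0\leq l\leq h$, cut $[n]$ into consecutive intervals of length $2^{h-l}$, the last of which may be shorter. These are the \emph{dyadic intervals} of level $l$. They form a tree of depth $h$ in which every node has at most two children. The path from the root to $x$ is denoted by $[n]=I_0(x)\supseteq\cdots\supseteq I_h(x)=\{x\}$.

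\subsection{A tool from previous work}

\begin{lemma}[Bounded differences \cite{McD}]\label{lem:mcd}
Let $Z$ be a real function of $s$ independent random variables, such that changing any one of them changes $Z$ by at most $c$. Then $\Pr[Z\geq\E[Z]+a]\leq\exp(-2a^2/(sc^2))$ for every $a>0$.
\end{lemma}

\section{Samples with estimated probabilities}\label{sec:sampler}

\begin{algo}\label{alg:sampler}(Estimating Sampler) The input is a positive integer $m$.
\begin{enumerate}
\item Draw an unconditioned sample $X$ from $\mu$.
\item For $l=1,\ldots,h$, draw $m$ samples conditioned on $I_{l-1}(X)$, and let $K_l$ count those that fall in $I_l(X)$.
\item Return $X$ and $Y=\prod_{l=1}^h\frac{K_l+1}{m+1}$.
\end{enumerate}
\end{algo}

The algorithm takes $1+hm$ samples, and both $Y$ and $\mu(X)$ always lie in $(0,1]$.

\begin{lemma}\label{lem:sampler}
The output of Algorithm \ref{alg:sampler} satisfies
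\[
\E\left[\frac{(Y-\mu(X))^2}{Y\mu(X)}\right]\leq e^{h/m}-1.
\]
\end{lemma}

\begin{proof}
The left hand side is $\E[\mu(X)/Y]+\E[Y/\mu(X)]-2$. Conditioned on $X=x$, the $K_l$ are independent binomials with parameters $m$ and $p_l=\mu(I_l(x))/\mu(I_{l-1}(x))$, where $\prod_lp_l=\mu(x)$. Under this conditioning,
\[
\E\left[\frac{(m+1)p_l}{K_l+1}\right]=\sum_{k=0}^m\binom{m+1}{k+1}p_l^{k+1}(1-p_l)^{m-k}\leq1.
\]
Multiplying over $l$ and averaging over $x$ gives $\E[\mu(X)/Y]\leq1$.

For the other term, keep only the nodes of positive probability, and give the edge from $I$ to its child $J$ the weight $\frac{m\mu(J)/\mu(I)+1}{m+1}$. Then $\E[Y\mid X=x]$ is the product of the weights on the path to $x$. The weights leaving any node sum to at most $\frac{m+2}{m+1}$, so summing over the leaves one level at a time gives
\[
\E\left[\frac{Y}{\mu(X)}\right]=\sum_{x:\,\mu(x)>0}\E[Y\mid X=x]\leq\left(\frac{m+2}{m+1}\right)^h\leq e^{h/m}.\qedhere
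\]
\end{proof}

\section{Learning and testing up to relabeling}\label{sec:main}

\begin{theorem}\label{thm:test}
Every label-invariant property has a tester that takes $O(\epsilon^{-4}\log^2n\log(n/\delta))$ conditional samples.
\end{theorem}

As in \cite{CFGM}, the tester comes from a learning algorithm.

\begin{theorem}\label{thm:learn}
Using $O(\epsilon^{-4}\log^2n\log(n/\delta))$ samples conditioned on dyadic intervals, taken in two rounds, one can output a distribution $\nu$ over $[n]$ such that $d(\nu,\sorted\mu)\leq\epsilon$ with probability at least $1-\delta$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:learn} below shows that Algorithm \ref{alg:learn} does this.
\end{proof}

To obtain Theorem \ref{thm:test}, learn $\nu$ with accuracy $\epsilon/5$, and accept exactly when $d(\nu,\PP)\leq3\epsilon/4$. Label-invariance gives $d(\sorted\mu,\PP)=d(\mu,\PP)$, so if the learning succeeds then $|d(\nu,\PP)-d(\mu,\PP)|\leq\epsilon/5$ and the answer is correct. The same inequality shows that this tester is tolerant.

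\begin{coro}
The tester of Theorem \ref{thm:test} accepts every $\mu$ with $d(\mu,\PP)\leq\epsilon/2$ with probability at least $1-\delta$.
\end{coro}

\begin{coro}
Within the same sample bound, one can test whether two unknown distributions $\mu,\mu'$ are equal up to relabeling.
\end{coro}

\begin{proof}
Learn both with accuracy $\epsilon/5$ and error probability $\delta/2$, and accept when the outputs are within $\epsilon/2$ of each other. If both runs succeed, then their distance is at most $2\epsilon/5$ when $\sorted\mu=\sorted{(\mu')}$, and at least $3\epsilon/5$ when $\mu$ is $\epsilon$-far from every permutation of $\mu'$.
\end{proof}

\subsection{Counting functions and rounding}

We work with step functions on $(0,1]$ under the norm $\norm{F}=\int_0^1|F(t)|\,dt$. A \emph{density} is a non-negative step function with integral $1$.

\begin{defin}
The \emph{counting function} of $\mu$ is $N(t)=|\{i:\mu(i)\geq t\}|$. For $0<y\leq1$, let $f_y$ be the density that equals $1/y$ on $(0,y]$ and $0$ elsewhere.
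\end{defin}

\begin{obs}\label{obs:f}
If $X$ is drawn from $\mu$, then $\E[f_{\mu(X)}(t)]=N(t)$ for every $t$. Also, $\norm{f_y-f_z}\leq2|y-z|/\sqrt{yz}$ for all $y,z\in(0,1]$.
\end{obs}

\begin{proof}
Every $i$ with $\mu(i)\geq t$ contributes $\mu(i)\cdot\frac1{\mu(i)}=1$ to the expectation, and the others contribute $0$. For $y\geq z$ we have $\norm{f_y-f_z}=z(\frac1z-\frac1y)+\frac{y-z}y=\frac{2(y-z)}y$, and $y\geq\sqrt{yz}$.
\end{proof}

Next we turn an approximation of $N$ into a distribution.

\begin{defin}\label{def:round}
The \emph{diagram} of a density $F$ is the region $D(F)=\{(a,t):0<t\leq1,\ 0\leq a<F(t)\}$, whose area is $1$. The \emph{rounding} of $F$ is the distribution over $[n]$ that gives each $i<n$ the area of $D(F)$ in the strip $i-1\leq a<i$, and gives $n$ the area in the strip $a\geq n-1$.
\end{defin}

\begin{lemma}\label{lem:round}
The rounding $\nu$ of any density $F$ satisfies $d(\nu,\sorted\mu)\leq\frac12\norm{F-N}$.
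\end{lemma}

\begin{proof}
We have $N(t)\geq i$ exactly when $t\leq\sorted\mu(i)$, so $D(N)$ is the union of the bars $[i-1,i)\times(0,\sorted\mu(i)]$. Hence $|\nu(i)-\sorted\mu(i)|$ is at most the area of the symmetric difference of $D(F)$ and $D(N)$ within the $i$th strip. The total area of this symmetric difference is $\norm{F-N}$.
\end{proof}

\subsection{From estimates to learning}

\begin{algo}\label{alg:learn}(Sorted Distribution Learner) The input is $\epsilon$ and $\delta$.
\begin{enumerate}
\item Set $m=\lceil32\epsilon^{-2}h\rceil$ and $s=\lceil6\epsilon^{-2}\ln((n+1)/\delta)\rceil$.
\item Run Algorithm \ref{alg:sampler} independently $s$ times, obtaining $(X_1,Y_1),\ldots,(X_s,Y_s)$.
\item Return the rounding of $F=\frac1s\sum_{j=1}^sf_{Y_j}$.
\end{enumerate}
\end{algo}

The diagram $D(F)$ is the row of rectangles described in the introduction.

\begin{lemma}\label{lem:mean}
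The density $F$ of Algorithm \ref{alg:learn} satisfies $\E\norm{F-N}\leq\epsilon$.
\end{lemma}

\begin{proof}
Let $G=\frac1s\sum_jf_{\mu(X_j)}$ be the density that exact probabilities would have given, and let $(X,Y)$ denote one output of the sampler. By the triangle inequality, Observation \ref{obs:f}, Cauchy--Schwarz and Lemma \ref{lem:sampler},
\[
\E\norm{F-G}\leq2\,\E\left[\frac{|Y-\mu(X)|}{\sqrt{Y\mu(X)}}\right]\leq2\sqrt{e^{h/m}-1}\leq\frac\epsilon2,
\]
where the last step uses $h/m\leq\epsilon^2/32$ and $e^u-1\leq2u$ for $0\leq u\leq1$.

By Observation \ref{obs:f}, $G(t)$ is an average of $s$ independent variables with mean $N(t)$, so $\E[(G(t)-N(t))^2]\leq\frac1s\E[f_{\mu(X)}(t)^2]$. We now apply Cauchy--Schwarz with the weight $t+\frac1n$. Since $\int_0^1\frac{dt}{t+1/n}=\ln(n+1)$ and $\int_0^1(t+\frac1n)f_y(t)^2\,dt=\frac12+\frac1{ny}$, we get
\begin{align*}
\E\left[\norm{G-N}^2\right]
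&\leq\ln(n+1)\int_0^1\left(t+\tfrac1n\right)\E\left[(G(t)-N(t))^2\right]dt\\
&\leq\frac{\ln(n+1)}s\,\E\left[\frac12+\frac1{n\mu(X)}\right]
\leq\frac{3\ln(n+1)}{2s}\leq\frac{\epsilon^2}4.
\end{align*}
Here we used that $\E[1/\mu(X)]$ is the size of the support of $\mu$, which is at most $n$. Thus $\E\norm{G-N}\leq\epsilon/2$, and adding the two bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:learn}
With probability at least $1-\delta$, the output $\nu$ of Algorithm \ref{alg:learn} satisfies $d(\nu,\sorted\mu)\leq\epsilon$. The algorithm takes $O(\epsilon^{-4}\log^2n\log(n/\delta))$ samples conditioned on dyadic intervals, in two rounds.
\end{lemma}

\begin{proof}
Every $f_y$ has norm $1$, so changing one $Y_j$ changes $\norm{F-N}$ by at most $2/s$. Lemmas \ref{lem:mcd} and \ref{lem:mean} give
\[
\Pr\left[\norm{F-N}\geq2\epsilon\right]\leq e^{-\epsilon^2s/2}\leq\delta.
\]
Outside this event, Lemma \ref{lem:round} gives $d(\nu,\sorted\mu)\leq\epsilon$.

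The number of samples is $s(1+hm)$. The first round draws $X_1,\ldots,X_s$, and these determine the dyadic intervals for all the remaining queries.
\end{proof}

\end{document}
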